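\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\diag}{{\rm diag}}

\title[Quotients of cyclotomic tori]{The rationality problem for
symmetric quotients of the cyclotomic tori $T_{30}$ and $T_{6p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_n$ be the torus of dimension $\varphi(n)$ attached to a cyclic
extension $L/k$ of squarefree degree $n$. For $e\mid n$, let
$T_n/\Sigma_e$ be its quotient by the product of the symmetric groups
$S_\ell$ over the primes $\ell\mid e$. The cryptosystems LUC and XTR
come from rational parametrizations of $T_2/\Sigma_2$ and
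$T_6/\Sigma_3$. The parametrizations conjectured for $n=30$ were
disproved by Rubin and Silverberg. We show that $T_{30}/\Sigma_e$ is
nevertheless rational for $e=2,5,6,10,15,30$, over any field. In
particular, $T_{30}$ is birationally a double cover of $\A^8$. For
every prime $p\geq 5$ we also show that $T_{6p}/\Sigma_6$ is rational,
and that $T_{6p}/C_3$ is rational if $k$ contains a primitive cube root
of unity.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Fix a field $k$ and a cyclic extension $L/k$ of squarefree degree
$n>1$. Write $L_d$ for the intermediate field of degree $d$ over $k$.
The \emph{cyclotomic torus} $T_n\subset R_{L/k}\Gm$ is the intersection
of the kernels of the norm maps to the fields $L_d$ with $d<n$. Its
character lattice is $\Z[\zeta_n]$, so $k(T_n)$ is the fixed field of a
monomial action of the cyclic group $C_n$ on a rational function field
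in $\varphi(n)$ variables over $L$. We call a $k$-variety
\emph{rational} if its function field is purely transcendental over
$k$. Voskresenskii conjectured that $T_n$ is always rational (see
\cite{Vo,RS1}). The following two results are known.

\begin{theorem}[Klyachko \cite{Kl}, see also \cite{FG}]
If $n$ has at most two prime factors, then $T_n$ is rational.
\end{theorem}

\begin{theorem}[van Dijk et al.\ \cite{DG}]
If $k$ is finite, then $T_{30}\times\A^2$ is rational.
\end{theorem}

There is a parallel problem for certain finite quotients of $T_n$. Put
$I=\prod_{\ell\mid n}\Z/\ell$, where $\ell$ runs over primes. Let
$\T_n\subset\Gm^I$ be the split torus of arrays whose product along
every line parallel to a coordinate axis is $1$. For $e\mid n$ the
group $\Sigma_e=\prod_{\ell\mid e}S_\ell$ permutes the entries. It
contains the translations $C_e=\prod_{\ell\mid e}C_\ell$, which we
identify with the Galois group of $L_e/k$. If $C_d$ acts on a
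quasi-projective variety $X$, we denote by $X^{(d)}$ the twist of $X$
by $L_d/k$, so that $k(X^{(d)})=L_d(X)^{C_d}$. Then
$T_n=\T_n^{(n)}$, and we put
\[
T_n/\Sigma_e=(\T_n/\Sigma_e)^{(n/e)},\qquad
T_n/C_e=(\T_n/C_e)^{(n/e)}.
\]

These quotients arose in cryptography. The power maps of $T_n$ descend
to them. Over a finite field, a rational parametrization of a quotient
therefore allows a Diffie--Hellman exchange in which $\varphi(n)$ field
elements are sent instead of $n$. The system LUC achieves this for
$n=2$, and XTR \cite{BPV,LV} for $n=6$. The ratio $n/\varphi(n)$ next
improves at $n=30$. Brouwer, Pellikaan and Verheul \cite{BPV}, and
later Bosma, Hutton and Verheul \cite{BHV}, conjectured that the first
few coefficients of a characteristic polynomial would serve as
coordinates in that case too.

Rubin and Silverberg \cite{RS1,RS2} introduced the varieties
$T_n/\Sigma_e$, and interpreted LUC and XTR as parametrizations of
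$T_2/\Sigma_2$ and $T_6/\Sigma_3$. They disproved the conjecture for
$n=30$, where it concerns $T_{30}/\Sigma_{15}$ and
$T_{30}/\Sigma_{30}$. Their counterexamples leave open whether the
quotients are rational in other coordinates. We know of no earlier
rationality result for $T_n/\Sigma_e$ with $n$ divisible by three
primes.

Most of our arguments use a model of $\T_{6p}$ by plane polygons. Let
$p\geq 5$ be a prime. Let $P$ be the variety of sequences
$t=(t_j)_{j\in\Z/2p}$ of points of $\PP^2$ with $t_j^Tt_{j+1}=0$ for
all $j$, such that no three terms with indices of the same parity are
collinear. The even terms are the vertices of a $p$-gon and the odd
terms are its sides, so $P$ is a dense open subset of $(\PP^2)^p$. An
element $g\in G=\PGL_3$ acts by $g$ on the even terms and by $g^{-T}$
on the odd terms. Define
\[
(\sigma t)_j=t_{j+2},\qquad (\theta t)_j=t_{j+p}.
\]
Then $\sigma$ commutes with $G$ and $\theta$, and
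$\theta g\theta=g^{-T}$. Let $D\subset G$ be the diagonal torus and
$W\subset G$ the group of permutation matrices.

\begin{lemma}\label{poly}
There is a birational map $P/D\dashrightarrow\T_{6p}$ which carries
the group $W\times\langle\theta\rangle$ to $\Sigma_6$. It carries
$\langle\theta\rangle$ to $C_2$, the subgroup of order $3$ of $W$ to
$C_3$, and $\langle\sigma\rangle$ to $C_p$.
\end{lemma}

Our first theorem shows that an analogue of XTR for $n=30$ exists. It
includes both quotients that occur in the disproved conjecture.

\begin{theorem}\label{main1}
Let $k$ be any field and let $L/k$ be cyclic of degree $30$. Then
$T_{30}/\Sigma_e$ is rational for $e=2,5,6,10,15,30$. In particular,
there is a dominant rational map $T_{30}\dashrightarrow\A^8$ of degree
$2$.
\end{theorem}

When $5\mid e$, we identify $\T_{30}/S_5$ with a Grassmannian on which
$\Sigma_6$ acts linearly. For $e=2,6$ we use the self-duality of plane
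pentagons to find a fibration of $P/D$ in rational curves, each of
which is preserved by $\theta$.

Our second theorem treats an infinite family.

\begin{theorem}\label{main2}
Let $p\geq 5$ be a prime and let $L/k$ be cyclic of degree $6p$.
\begin{enumerate}
\item[(a)] The variety $T_{6p}/\Sigma_6$ is rational.
\item[(b)] If $k$ contains a primitive cube root of unity, then
$T_{6p}/C_3$ is rational.
\end{enumerate}
\end{theorem}

We do not decide whether $T_{30}$ itself is rational, nor whether
$T_{30}/\Sigma_3$ is. These are the two divisors of $30$ missing from
Theorem \ref{main1}.

Section \ref{s2} collects the tools that we need. Lemma \ref{poly} is
proved in Section \ref{s3}, Theorem \ref{main1} in Section \ref{s4},
and Theorem \ref{main2} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

The first result is Galois descent for the vector space spanned by
$1,x_1,\dots,x_m$.

\begin{theorem}[{\cite[Theorem 1]{HK}}]\label{HK}
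Let a finite group $\Gamma$ act on a rational function field
$K(x_1,\dots,x_m)$. Suppose that $\Gamma$ preserves $K$, acts
faithfully on $K$, and preserves the space $K+Kx_1+\dots+Kx_m$. Then
this space has a basis $1,z_1,\dots,z_m$ fixed by $\Gamma$, and the
fixed field is $K^\Gamma(z_1,\dots,z_m)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{AHK}}]\label{AHK}
Let a finite group $\Gamma$ act on $K(x)$, preserving $K$ and $K+Kx$.
Then $K(x)^\Gamma=K^\Gamma(z)$ for some $z$.
\end{theorem}

\begin{theorem}[{Chevalley, Grothendieck \cite[Exp.~XIV, 6.1]{SGA}}]
\label{tori}
The variety of maximal tori of a connected reductive group over a field
$K$ is rational over $K$.
\end{theorem}

\begin{lemma}\label{inv}
Over any field, the quotient of $\A^m$ by an affine-linear involution
is rational.
\end{lemma}

\begin{proof}
The linear part has eigenvalues $\pm1$, so it can be made triangular.
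In suitable coordinates the involution then sends $x_i$ to $\pm x_i$
plus an affine function of $x_1,\dots,x_{i-1}$. Apply Theorem
\ref{AHK} to $x_m,\dots,x_1$ in turn.
\end{proof}

The next lemma is a special case of the construction of Florence and
van Garrel \cite{FG}.

\begin{lemma}\label{pade}
Let $p=2h+1$ be a prime. Then $T_p$ is birational to
$\A^h\times\A^h$ in such a way that inversion becomes the interchange
of the factors.
\end{lemma}

\begin{proof}
By Hilbert's Theorem 90, $T_p\simeq R_{L_p/k}\Gm/\Gm$, which is open
in $\PP(L_p)$. Write $L_p=k(\gamma)$ and let $N$ be the span of
$1,\gamma,\dots,\gamma^h$. For $c\in L_p$, consider the linear map
$N\to L_p/N$, $v\mapsto cv$, from a space of dimension $h+1$ to one of
dimension $h$. For $c=\gamma^h$ its kernel is spanned by $1$. Hence for
general $c$ its kernel is a line spanned by an invertible element. This
line gives a rational inverse to the map
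$\PP(N)\times\PP(N)\dashrightarrow T_p$, $(u,v)\mapsto u/v$.
\end{proof}

\section{Proof of Lemma \ref{poly}}\label{s3}

\emph{Step I.} Put $F=\T_6=\{x\in\Gm^3:x_1x_2x_3=1\}$. Here $S_3$
permutes the coordinates and $S_2$ acts by inversion. We have
\begin{equation}\label{e3.1}
\T_{6p}=\Big\{(s_i)_{i\in\Z/p}\in F^p:\ \prod_is_i=1\Big\},
\end{equation}
where $\Sigma_6$ acts diagonally and $S_p$ permutes the $s_i$.

Regard $D$ as the set of points of $\PP^2$ with nonzero coordinates,
and identify it with $F$ by
$(d_1:d_2:d_3)\mapsto(d_2/d_3,d_3/d_1,d_1/d_2)$. A cyclic permutation
of the $d_a$ induces a cyclic permutation of the $x_a$. A transposition
of the $d_a$ induces a transposition of the $x_a$ followed by
inversion. Thus $\Sigma_6$ becomes the group generated by $W$ and
inversion.

\emph{Step II.} Let $Y\subset D$ be the curve $d_1+d_2+d_3=0$, which
is stable under $W$. The map $Y\times Y\to D$, $(y,y')\mapsto y/y'$,
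is birational. Indeed, for general $s\in D$ the conditions $y'\in Y$
and $sy'\in Y$ are two independent linear equations for $y'$, and
their solution has nonzero coordinates.

On a dense open subset $\T^\circ$ of \eqref{e3.1} we may therefore
write uniquely
\[
s_i=y_{2i}/y_{2i+p},\qquad y_j\in Y\quad(j\in\Z/2p).
\]
The relation $\prod s_i=1$ becomes $\prod_jy_j^{(-1)^j}=1$. Inversion
shifts the index $j$ by $p$, and a generator of $C_p$ shifts it by $2$.

\emph{Step III.} Consider the homomorphism
\[
D^{2p}\to D^{2p},\qquad (t_j)\mapsto(y_j)=(t_jt_{j+1}).
\]
Its image is the subtorus $\prod_jy_j^{(-1)^j}=1$. Its kernel consists
of the sequences $(d^{(-1)^j})_j$ with $d\in D$, and the condition
$t_0=1$ gives a section. Also, $y_j\in Y$ if and only if
$t_j^Tt_{j+1}=0$. Hence the sequences $t$ lying over $\T^\circ$ form a
trivial $D$-torsor $P^\circ\to\T^\circ$, which is irreducible of
dimension $2p$.

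The terms $y_{j-1}$ and $y_j$ come from two different $s_i$, and any
two of the $s_i$ are independent. So $y_{j-1}\neq y_j$, that is,
$t_{j-1}\neq t_{j+1}$, at a general point of $P^\circ$. There each odd
term is the cross product of its two neighbours. Thus $P^\circ$ maps
birationally to its image in $(\PP^2)^p$, and this image is dense
because it has dimension $2p$. We conclude that $P^\circ$ is birational
to $P$. By construction this identification respects the actions of
$D$, $W$ and the two shifts. \qed

\section{Proof of Theorem \ref{main1}}\label{s4}

\emph{Case I.} Assume that $5\mid e$.

\emph{Step 1.} Let $E\subset k[F]$ be the span of the six monomials
$x_a^{\pm1}$, which are permuted by $\Sigma_6$. The space $k\oplus E$
embeds $F$ in $\PP^6$. The closure of $F$ is the toric del Pezzo
surface $S$ of degree $6$. The boundary $S\setminus F$ is a hexagon of
lines, and it is the hyperplane section defined by
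$1\in k\oplus E$.

Let $U\subset\Gr(2,E)$ be the dense open set of pencils with no base
point on the boundary. A \emph{lift} of $u\in U$ is a two-dimensional
subspace $\tilde u\subset k\oplus E$ that projects onto $u$. The lifts
form a vector bundle $\widetilde U\to U$ of rank $2$.

A lift has the same restriction to the boundary as $u$. Its base scheme
$Z(\tilde u)\subset S$ thus avoids an ample divisor, so it is a
complete intersection of length $6$ contained in $F$. These schemes
form a finite flat family over $\widetilde U$. Taking the norms of
$x_1,x_2,x_3$, we get a morphism $\widetilde U\to F$ which sends a
pencil to the product of its six base points. Every unit on
$\widetilde U$ comes from $U$. Hence this morphism factors through a
$\Sigma_6$-equivariant morphism
\[
\pi:U\to F.
\]
In other words, the product of the base points does not depend on the
constant terms. (This is also a consequence of Khovanskii's formula for
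the product of the roots of a system \cite{Kh}.)

\emph{Step 2.} We claim that $\T_{30}/S_5$ is
$\Sigma_6$-equivariantly birational to $\Gr(2,E)$.

Let $\Omega\subset F^5$ be the open set of tuples $s$ of distinct
points with the following properties:
\begin{enumerate}
\item[(i)] the elements of $k\oplus E$ vanishing on $s$ form a
two-dimensional space $\tilde u_s$;
\item[(ii)] $\tilde u_s$ is a lift of some $u_s\in U$;
\item[(iii)] $Z(\tilde u_s)$ is \'etale.
\end{enumerate}
This set is not empty. By Bertini's theorem, a general pencil has six
distinct base points in $F$ and contains a smooth curve of genus one.
A line bundle of degree $1$ on that curve has a one-dimensional space
of sections. So any five of the six points impose independent
conditions on $k\oplus E$.

Translations of $F$ rescale the monomials, so $\Omega$ is stable under
simultaneous translation of the five points. Over $\bar k$, every
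tuple is a translate of one with product $1$. Therefore
$\Omega_0=\Omega\cap\T_{30}$ is dense in $\T_{30}$. Define
$\alpha:\Omega_0/S_5\to U$ by $\alpha(s)=u_s$.

Conversely, each $u\in U$ has exactly one lift vanishing at $\pi(u)$,
namely
\[
u^\sharp=\{f-f(\pi(u)):f\in u\}.
\]
Where $Z(u^\sharp)$ is \'etale, let $\beta(u)$ be the complement of
$\pi(u)$ in $Z(u^\sharp)$. By Step 1 its five points have product $1$,
so $\beta$ is a morphism from an open subset of $U$ to $\T_{30}/S_5$.

If $s\in\Omega_0$, then Step 1 shows that the sixth base point of
$\tilde u_s$ is $\pi(u_s)$. Hence $\tilde u_s=u_s^\sharp$, and
$\beta\circ\alpha$ is defined and equal to the identity. Both varieties
are irreducible of dimension $8$, so $\alpha$ is birational. It is
clearly equivariant.

\emph{Step 3.} A general $u\in\Gr(2,E)$ has a unique basis
$f_+,f_-$ of the form
\[
f_\pm=\sum_{a=1}^3\big(\xi_{a,\pm}\,x_a^{\pm1}
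+\eta_{a,\pm}\,x_a^{\mp1}\big),\qquad
\sum_a\xi_{a,\pm}=1,\quad\sum_a\eta_{a,\pm}=0.
\]
This is an affine chart $\A^8$. The group $S_3$ permutes the indices
$a$, and $S_2$ exchanges the signs. Put $r_a=\xi_{a,+}+\xi_{a,-}$, so
that $r_1+r_2+r_3=2$.

Let $d=30/e$ and $K=L_d(r_1,r_2)$. Put $\Gamma_3=S_3$ if $3\mid e$ and
$\Gamma_3=C_3$ otherwise, and let $\Gamma=S_2\times\Gamma_3$. This
group acts on $L_d$ through its factor $C_d$. By Step 2,
\[
k(T_{30}/\Sigma_e)=K(z_1,\dots,z_6)^\Gamma,
\]
where the $z_i$ complete $r_1,r_2$ to affine coordinates on $\A^8$.
The action on the $z_i$ is affine-linear over $K$.

The field $K^\Gamma$ is rational over $k$. If $3\mid e$, it is
generated by the second and third elementary symmetric functions of the
$r_a$. If $3\nmid e$, it equals $L_3(r_1,r_2)^{C_3}$ and Theorem
\ref{HK} applies.

If $e$ is odd, then $\Gamma$ acts faithfully on $K$, and Theorem
\ref{HK} finishes the proof. If $e$ is even, then $S_2$ acts trivially
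on $K$ and $\Gamma_3$ acts faithfully. By Theorem \ref{HK} we may take
the $z_i$ to be fixed by $\Gamma_3$. The group $S_2$ then acts on them
affine-linearly over $K^\Gamma$, and we apply Lemma \ref{inv}.

\medskip
\emph{Case II.} Assume that $e=2$ or $e=6$. We use Lemma \ref{poly}
with $p=5$, and write $v_i=t_{4i}$, $i\in\Z/5$, for the vertices of
$t\in P$.

\emph{Step 1.} We recall why every pentagon is self-dual, a classical
fact (see \cite{FT}). We claim that, up to a scalar, there is exactly
one nonzero symmetric matrix $Q=Q_t$ with
\begin{equation}\label{e4.1}
v_i^TQv_{i+1}=0\qquad(i\in\Z/5),
\end{equation}
and that $Q$ is invertible. We may check this over an algebraically
closed field.

If $m$ is the line through $v_2$ and $v_4$, then $mm^T$ satisfies
\eqref{e4.1} for every $i$ except $i=0$. By cyclic symmetry the five
conditions are independent, which gives existence and uniqueness.

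If $Q=mm^T$ had rank $1$, then the line $m$ would contain three
vertices. Suppose that $Q$ has rank $2$ and kernel $z\in\PP^2$. For
$v_i\neq z$, the line through $v_{i-1}$ and $v_{i+1}$ is $Qv_i$, which
contains $z$. After a shift of indices we have $z\neq v_1,v_3$. Taking
$i=1,3$ gives $z=v_2$. Taking $i=0$ then shows that $v_4,v_1,v_2$ are
collinear, a contradiction. This proves the claim.

The line $Qv_i$ passes through $v_{i\pm1}$, so it is the side
$t_{4i+5}$. Regarding $Q_t$ as an element of $G$, we obtain
\begin{equation}\label{e4.2}
\theta t=Q_t\cdot t,\qquad Q_{g\cdot t}=g^{-T}Q_tg^{-1}\quad(g\in G).
\end{equation}

\emph{Step 2.} We construct a slice for the action of $D$. Let
$o=(1,1,1)^T$, $V=k^3/ko$ and
\[
B=\PP^2\times\PP(V)^5.
\]
Let $(\mu,w_0,\dots,w_4)$ be a general point of $B$, and choose a
vector representing $\mu$. We look for all $\lambda$ and all points
$v_i\in\PP^2$ lying over the $w_i$ which satisfy \eqref{e4.1} for
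\begin{equation}\label{e4.3}
Q^{-1}=\diag(\mu_1,\mu_2,\mu_3)+\lambda\,oo^T.
\end{equation}
Put $\tau=\sum_a\mu_a^{-1}$ and
$l=\tau^{-1}(\mu_1^{-1},\mu_2^{-1},\mu_3^{-1})^T$, so that $l^To=1$.
Inverting \eqref{e4.3} gives
\[
Q=b+c\,ll^T,\qquad b=\diag(\mu)^{-1}-\tau\,ll^T,\qquad
c=\frac{\tau}{1+\lambda\tau}.
\]
Here $bo=0$. Thus $b$ is a nondegenerate symmetric bilinear form on
$V$ that does not depend on $\lambda$. We use $c$ as a parameter in
place of $\lambda$.

Represent $w_i$ by a vector with $l^Tw_i=0$. Write $v_i=w_i+z_io$ and
$\kappa_i=b(w_i,w_{i+1})\neq0$. Then \eqref{e4.1} becomes
\begin{equation}\label{e4.4}
c\,z_iz_{i+1}=-\kappa_i\qquad(i\in\Z/5).
\end{equation}
Since $5$ is odd, this system has exactly one solution for each
$z_0\neq0$. It is given by $z_{i+2}=z_i\kappa_{i+1}/\kappa_i$ and
$c=-\kappa_0/(z_0z_1)$. Hence the solutions form a $\Gm$-torsor $X$
over a dense open subset of $B$, with action
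\[
\rho\cdot(c,z_i)=(\rho^{-2}c,\rho z_i).
\]
This action does not depend on the chosen representatives, and it
commutes with $W\times\langle\sigma\rangle$.

We check that a general point of $X$ gives a point of $P$. From
\eqref{e4.4} we find
\[
v_0^TQv_0=b(w_0,w_0)-\frac{\kappa_0\kappa_2\kappa_4}{\kappa_1\kappa_3},
\qquad
v_0^TQv_2=b(w_0,w_2)-\frac{\kappa_2\kappa_4}{\kappa_3}.
\]
Both functions have a pole along $\kappa_3=0$, so they are nonzero. By
cyclic symmetry, the line $Qv_i$ through $v_{i-1}$ and $v_{i+1}$
contains no other vertex. Any three vertices include a pair
$v_{i-1},v_{i+1}$, so no three are collinear. The same then holds for
the odd terms $Qv_i$.

We thus have a rational map $D\times X\dashrightarrow P$,
$(d,t)\mapsto d\cdot t$. Suppose that $Q_t^{-1}=(q_{ab})$ has nonzero
off-diagonal entries. By \eqref{e4.2},
$d=(q_{23}^{-1}:q_{13}^{-1}:q_{12}^{-1})$ is the unique element of $D$
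for which the matrix attached to $d^{-1}\cdot t$ has the form
\eqref{e4.3}. This gives a left inverse, defined at a general point of
the image. Both varieties are irreducible of dimension $10$, so the map
is birational. Therefore $X$ is birational to $P/D$, equivariantly for
$W\times\langle\sigma\rangle$.

\emph{Step 3.} We show that the resulting map $P/D\dashrightarrow B$
is invariant under $\theta$.

Let $(e_a)$ be the coordinate triangle and let $e_a'=Q^{-1}e_a$ be the
vertices of its polar triangle. In the normal form \eqref{e4.3} we have
$e_a'=\mu_ae_a+\lambda o$. So the three lines $e_ae_a'$ meet at $o$.
(Their concurrence is Chasles's theorem on polar triangles.) They mark
three points of the pencil of lines through $o$, and thereby fix its
identification with $\PP(V)$.

In this pencil, $w_i$ is the line $ov_i$. The image of the tensor
$Q^{-1}$ in $V\otimes V$ is $\sum_a\mu_a\,\bar e_a\otimes\bar e_a$.
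This image determines $\mu$, because the three tensors
$\bar e_a\otimes\bar e_a$ are linearly independent. Consequently the
image of $t$ in $B$ depends only on the projective equivalence class of
the configuration formed by $t$ and the three ordered lines $e_ae_a'$.

By \eqref{e4.2}, the transformation $Q^{-1}$ carries $\theta t$ to $t$,
and it carries the triangle $(e_a)$ to $(e_a')$. The polar triangle of
$(e_a')$ with respect to $Q$ is $(e_a)$. The three lines are therefore
the same, and $t$ and $\theta t$ have the same image in $B$.

\emph{Step 4.} Define a morphism $X'\to B'$, over a dense open subset
of $B'$, by
\[
(X',B')=
\begin{cases}
(X^{(15)},\,B^{(15)})&\text{if } e=2,\\
((X/W)^{(5)},\,(B/W)^{(5)})&\text{if } e=6.
\end{cases}
\]
Lemma \ref{poly} gives $k(T_{30}/\Sigma_e)=k(X')^\theta$.

The variety $B'$ is rational. For $e=2$ it is
$\PP^2\times R_{L_5/k}\PP^1$, since $C_3$ acts linearly on $k^3$ and on
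$V$. For $e=6$, note that $W$ acts faithfully on $\PP^2$ with rational
quotient, and linearly on $V$. By Hilbert's Theorem 90, the generic
fibre of $B'\to\PP^2/W$ is a Weil restriction of a projective line,
which is rational.

The action of $\Gm$ commutes with $W\times\langle\sigma\rangle$, and
$W$ acts generically freely on $B$. Hence the generic fibre of
$X'\to B'$ is still a $\Gm$-torsor, and $k(X')=k(B')(z)$ for some $z$.
By Step 3, $\theta$ acts trivially on $k(B')$. L\"uroth's theorem now
shows that $k(X')^\theta$ is rational over $k(B')$, and so over $k$.
\qed

\section{Proof of Theorem \ref{main2}}\label{s5}

Part (a) for $p=5$ is contained in Theorem \ref{main1}, so in part (a)
we assume that $p\geq7$. We shall compare two quotients of $P$ by
fibring both over $P/G$. The device of replacing a torus by an ambient
reductive group and using its variety of maximal tori goes back to
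Voskresenskii and Klyachko (see \cite{Vo}).

\emph{Step 1.} Put $M=P/G$. Normalizing four vertices gives
$P\simeq G\times M$ as a $G$-variety. We claim that $\theta$ acts
nontrivially on $M$ when $p\geq7$.

Suppose that $\theta t=g\cdot t$. Then $t=g^{-T}g\cdot t$, so a matrix
representing $g$ satisfies $g^T=cg$ for a scalar $c$. Transposing gives
$c^2=1$, and taking determinants gives $c^3=1$. Hence $g$ is symmetric.
For even $j$ we have $t_{j+p}=gt_j$, and therefore
$t_j^Tg\,t_{j+p+1}=0$.

The shift $j\mapsto j+p+1$ permutes the vertices in a single cycle.
Once $g$ is fixed, the first vertex of this cycle has two degrees of
freedom, each of the next $p-2$ has one, and the last is determined.
The polygons in question thus form a set of dimension at most
$5+p<2p$. This proves the claim.

\emph{Step 2.} In part (a) put $K'=k(M^{(p)})$. In part (b) put
$K'=L_2(M^{(p)})$, and let $\theta$ act nontrivially on $L_2$ as well.
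In both cases $K'$ is a separable quadratic extension of
$K=(K')^\theta$.

Let $\mathcal P$ be the fibre of $P^{(p)}\to M^{(p)}$ over $K'$. It is
a $G$-torsor over $K'$. Viewed over $K$, it is a torsor under
$G^+=G\rtimes\langle\theta\rangle$. Define subgroups of $G^+$ by
\[
R_0=D\rtimes\langle\theta\rangle,\qquad
R=\begin{cases}
D\rtimes(W\times\langle\theta\rangle)&\text{in part (a)},\\
D\rtimes(C_3\times\langle\theta\rangle)&\text{in part (b)}.
\end{cases}
\]
By Lemma \ref{poly}, the field that we must prove rational over $k$ is
$K(\mathcal P/R)$.

The field $K(\mathcal P/R_0)$ is rational over $k$. Indeed,
$F\simeq\Gm^2$, so \eqref{e3.1} gives
$\T_{6p}^{(p)}\simeq T_p\times T_p$, with $\theta$ acting by inversion.
By Lemma \ref{pade}, this is birational to $\A^{p-1}\times\A^{p-1}$
with $\theta$ interchanging the factors. Now $K(\mathcal P/R_0)$ is the
function field of the quotient by $\theta$ in part (a), and of the
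quadratic twist in part (b). We apply Lemma \ref{inv} and Theorem
\ref{HK}, respectively.

It remains to show that the six-dimensional varieties $\mathcal P/R_0$
and $\mathcal P/R$ are both rational over $K$. Their function fields
are then isomorphic.

\emph{Step 3.} The group $G^+$ is the automorphism group of the product
of two copies of the $3\times3$ matrix algebra, with the involution
$(x,y)\mapsto(y^T,x^T)$. The symmetric elements form one copy of the
matrix algebra, on which $G$ acts by conjugation and $\theta$ by
transposition. Twisting by $\mathcal P$ gives a central simple
$K'$-algebra $\mathcal A$ of degree $3$ with a unitary
$K'/K$-involution \cite[\S29.D]{KMRT}. The algebra $\mathcal A$ is the
one attached to the $G$-torsor $\mathcal P$ over $K'$.

Over $K'\otimes_kL_p$ the twist by $C_p$ disappears, and this
$G$-torsor is trivial by Step 1. Since $p$ is prime to $3$, the algebra
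$\mathcal A$ is split. Its involution is therefore adjoint to a
nondegenerate hermitian form $h$ on $(K')^3$.

The subgroup $R_0$ is the stabilizer of the ordered triple of diagonal
matrix units. Hence $\mathcal P/R_0$ is the variety of ordered
decompositions of $h$ into three orthogonal lines. The first line
varies in a dense open subset of $R_{K'/K}\PP^2$. The second varies in
a dense open subset of the Weil restriction of the projective line
orthogonal to the first. The third is then determined. So
$\mathcal P/R_0$ is rational over $K$. In particular it has a
$K$-point, because $K$ is infinite.

\emph{Step 4.} In part (a), $R$ is the normalizer of $D$ in $G^+$.
Thus $\mathcal P/R$ is the variety of maximal tori of the twist of $G$
by $\mathcal P$. It is rational over $K$ by Theorem \ref{tori}.

In part (b), let $\omega\in k$ be a primitive cube root of unity. Then
$R$ is the stabilizer of the line spanned by
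$\diag(1,\omega,\omega^2)$. The orbit of this line consists of the
lines spanned by matrices with characteristic polynomial $T^3-a$,
$a\neq0$. It is an open subset of the quadric defined, in the
projective space of trace zero matrices, by the vanishing of the
coefficient of $T$. This quadric is smooth, since the characteristic is
not $3$.

It follows that $\mathcal P/R$ is open in a smooth quadric in the
projective space of trace zero self-adjoint endomorphisms of $h$. By
Step 3 there is an orthogonal decomposition of $h$ into lines, with
projections $\varepsilon_1,\varepsilon_2,\varepsilon_3$. The element
$\varepsilon_1+\omega\varepsilon_2+\omega^2\varepsilon_3$ gives a
$K$-point of the quadric. Hence $\mathcal P/R$ is rational over $K$,
and the proof is complete. \qed

\begin{thebibliography}{KMRT}

\bibitem[AHK]{AHK}
H. Ahmad, M. Hajja and M. Kang, Rationality of some projective linear
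actions, {\it J. Algebra} {\bf 228} (2000), 643--658.

\bibitem[BHV]{BHV}
W. Bosma, J. Hutton and E. R. Verheul, Looking beyond XTR, in
``ASIACRYPT 2002'', Lecture Notes in Comput. Sci. 2501, Springer, 2002,
46--63.

\bibitem[BPV]{BPV}
A. E. Brouwer, R. Pellikaan and E. R. Verheul, Doing more with fewer
bits, in ``ASIACRYPT '99'', Lecture Notes in Comput. Sci. 1716,
Springer, 1999, 321--332.

\bibitem[DG+]{DG}
M. van Dijk, R. Granger, D. Page, K. Rubin, A. Silverberg, M. Stam and
D. Woodruff, Practical cryptography in high dimensional tori, in
``EUROCRYPT 2005'', Lecture Notes in Comput. Sci. 3494, Springer, 2005,
234--250.

\bibitem[FG]{FG}
M. Florence and M. van Garrel, A constructive approach to a conjecture
by Voskresenskii, {\it Selecta Math.} {\bf 23} (2017),
arXiv:1608.05942.

\bibitem[FT]{FT}
D. Fuchs and S. Tabachnikov, Self-dual polygons and self-dual curves,
{\it Funct. Anal. Other Math.} {\bf 2} (2009), 203--220.

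\bibitem[HK]{HK}
M. Hajja and M. Kang, Some actions of symmetric groups, {\it J.
Algebra} {\bf 177} (1995), 511--535.

\bibitem[Kh]{Kh}
A. Khovanskii, Newton polyhedra, a new formula for mixed volume,
product of roots of a system of equations, in ``The Arnoldfest'',
Fields Inst. Commun. 24, Amer. Math. Soc., 1999, 325--364.

\bibitem[Kl]{Kl}
A. A. Klyachko, On the rationality of tori with cyclic splitting field
(Russian), in ``Arithmetic and geometry of varieties'', Kuibyshev Univ.
Press, 1988, 73--78.

\bibitem[KMRT]{KMRT}
M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, ``The book of
involutions'', Colloquium Publ. 44, Amer. Math. Soc., 1998.

\bibitem[LV]{LV}
A. K. Lenstra and E. R. Verheul, The XTR public key system, in
``CRYPTO 2000'', Lecture Notes in Comput. Sci. 1880, Springer, 2000,
1--19.

\bibitem[RS1]{RS1}
K. Rubin and A. Silverberg, Torus-based cryptography, in ``CRYPTO
2003'', Lecture Notes in Comput. Sci. 2729, Springer, 2003, 349--365.

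\bibitem[RS2]{RS2}
K. Rubin and A. Silverberg, Compression in finite fields and
torus-based cryptography, {\it SIAM J. Comput.} {\bf 37} (2008),
1401--1428.

\bibitem[SGA]{SGA}
M. Demazure and A. Grothendieck, ``Sch\'emas en groupes II'' (SGA 3),
Lecture Notes in Math. 152, Springer, 1970.

\bibitem[Vo]{Vo}
V. E. Voskresenskii, ``Algebraic groups and their birational
invariants'', Transl. Math. Monographs 179, Amer. Math. Soc., 1998.

\end{thebibliography}
\end{document}
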